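\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Camb}{Camb}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Cambrian lattices are mutable}
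\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flip of a finite poset reverses the cover relations that leave an order ideal. Nagano conjectured that the Cambrian lattice of any finite Coxeter group is mutable, meaning that it can be flipped at any atom, as many times as one likes, without ceasing to be a lattice. We prove this conjecture by one argument for all types, including $H_3$ and $H_4$. We show moreover that the resulting lattices are congruence uniform and that their flips realize matrix mutation. The main tool is a labeling of cover relations by vectors that can be carried through every flip. We also prove Nagano's second conjecture, that mutating a Jacobi-finite quiver with potential flips its lattice of torsion classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite poset $P$ and a partition $P=A\sqcup B$ into nonempty sets, where $A$ is an order ideal. Reversing the cover relations between $A$ and $B$ gives the Hasse diagram of a new poset, called a \emph{flip} of $P$. A flip that takes a lattice to a lattice is a \emph{mutation}. Every mutation has $B=[a,\one]$ for an atom $a$ and $A=[\zero,a^*]$ for a coatom $a^*$, and we denote it by $\mu_a$. A lattice is \emph{locally mutable} if each of its atoms and each of its coatoms occurs in a mutation. It is \emph{mutable} if every lattice obtained from it by a sequence of mutations is locally mutable. These notions are due to Nagano \cite{Nag}. See Definition~\ref{def:flip} and Lemma~\ref{lem:atom}.

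A mutation moves the least element along an edge of the Hasse diagram. In a mutable lattice, therefore, any element can be made the least element. This parallels a theorem of Bj\"orner, Edelman and Ziegler \cite{BEZ}: the regions of a simplicial hyperplane arrangement form a lattice for every choice of base region.

Reading's Cambrian lattices $\Camb(W,c)$ are indexed by a finite Coxeter group $W$ and a Coxeter element $c$, and include the Tamari lattices \cite{R06,R07}. Nagano calls a lattice \emph{Ordovician} if it is obtained from a Cambrian lattice by mutations. He proved that Cambrian lattices are locally mutable, and that a mutation corresponding to a sink or source of the oriented Coxeter diagram gives another Cambrian lattice. Related operations at sinks and sources were studied by Ladkani \cite{Lad} and Goguet \cite{Gog}. Other mutations can produce lattices that are not quotients of any finite weak order, so the theory of sortable elements does not apply to the next step. Nagano conjectured that Cambrian lattices are nevertheless mutable, and confirmed this in types $A_1$, $A_2$, $A_3$, $B_2$ and $B_3$ \cite[Section~1.1]{Nag}. We prove the conjecture.

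\begin{thma}[Theorem~\ref{thm:mutable}]
For every finite Coxeter group $W$ and every Coxeter element $c$, the lattice $\Camb(W,c)$ is mutable.
\end{thma}

The familiar lattice-theoretic properties of $\Camb(W,c)$ do not account for this. A congruence uniform lattice with a regular Hasse diagram need not be locally mutable (Example~\ref{ex:hoch}). Our proof uses a further structure, which we call an \emph{exchange labeling}. It assigns vectors to cover relations so that every polygon looks like the Cambrian lattice of a dihedral group. The labelings of Cambrian lattices come from work of Reading and Speyer \cite{RS11,RS16}. We show that any lattice with an exchange labeling is locally mutable, and that its mutations again have exchange labelings.

In an Ordovician lattice $L$ with atoms $a_1,\dots,a_n$, each interval $[\zero,a_i\vee a_j]$ with $i\ne j$ turns out to be a polygon with sides of lengths $2$ and $m_{ij}\ge 2$. Define a skew-symmetric matrix $M(L)=(b_{ij})$ by setting $b_{ij}=2\cos(\pi/m_{ij})$ when $a_i$ lies on the side of length $m_{ij}$. Nagano compared lattice mutation with quiver mutation for a single step from a Cambrian lattice of Dynkin type. The comparison holds at every step and in every type.

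\begin{thmb}[Corollary~\ref{cor:matrix}]
If $L$ is an Ordovician lattice, then $M(\mu_{a_k}L)$ is the Fomin--Zelevinsky mutation of $M(L)$ at $k$.
\end{thmb}

The labeling also shows that two basic properties of Cambrian lattices survive mutation.

\begin{thmc}[Theorem~\ref{thm:CU}]
Every Ordovician lattice is semidistributive and congruence uniform.
\end{thmc}

In simply-laced type, Cambrian lattices are lattices of torsion classes \cite{IT}. More generally, Garver and McConville \cite{GM} used torsion classes to show that the oriented exchange graph of a quiver mutation-equivalent to a Dynkin quiver is a semidistributive lattice. Nagano's second conjecture \cite[Section~1.1]{Nag} predicts that mutation of a quiver with potential always induces a mutation of lattices. Here the lattices may be infinite. Definition~\ref{def:flip} states the flip in a form that makes sense for infinite posets, and we prove the conjecture in that generality.

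\begin{thmd}[Theorem~\ref{thm:tors}]
Let $(Q,\mathsf W)$ be a quiver with potential, without loops or $2$-cycles, whose Jacobian algebra $\Lambda$ is finite-dimensional. Let $\Lambda'$ be the Jacobian algebra of its mutation at a vertex $i$. Then $\tors\Lambda'$ is isomorphic to the mutation of $\tors\Lambda$ at the atom generated by the simple module $S_i$.
\end{thmd}

Section~\ref{sec:flips} defines exchange labelings, and Section~\ref{sec:cambrian} constructs them for Cambrian lattices. Section~\ref{sec:wall} studies the edges reversed by a flip and contains the main step, Proposition~\ref{prop:closed}. Theorems A and B are proved in Section~\ref{sec:lattice}, and Theorem C in Section~\ref{sec:CU}. Section~\ref{sec:tors}, which is independent of Sections~\ref{sec:cambrian}--\ref{sec:CU}, proves Theorem D. We close with two questions.

\section{Flips and exchange lattices}\label{sec:flips}

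We write $\lessdot$ for a cover relation, which we also call an \emph{edge}, and we put $[r]_+=\max(r,0)$.

\begin{definition}\label{def:flip}
Let $P=A\sqcup B$ be a poset, with $A$ a nonempty proper order ideal. A \emph{crossing edge} is an edge $u\lessdot v$ with $u\in A$ and $v\in B$. The \emph{flip} $P'$ is the order $\le'$ on $P$ in which $A$ and $B$ keep their orders, no element of $A$ is below an element of $B$, and, for $y\in B$ and $x\in A$,
\[
y\le' x\quad\Longleftrightarrow\quad y\le v\text{ and }u\le x\text{ for some crossing edge }u\lessdot v.
\]
We write $\partial A$ and $\partial B$ for the sets of lower and upper ends of crossing edges.
\end{definition}

When $P$ is finite, $\le'$ is the order generated by the Hasse diagram with its crossing edges reversed, which is Nagano's definition. The reversed edges are covers of $P'$, because two crossing edges with $u_1\le u\lessdot v\le v_1$ must coincide. So $P$ and $P'$ have the same undirected Hasse diagram. Until Section~\ref{sec:tors}, all posets are finite.

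\begin{lemma}[\cite{Nag}]\label{lem:atom}
If $P$ and $P'$ are lattices, then $B=[a,\one]$ for an atom $a$ of $P$, and $A=[\zero,a^*]$ for a coatom $a^*$ of $P$.
\end{lemma}
\begin{proof}
Since $B$ is an order ideal of $P'$, it contains the least element $a$ of $P'$. Thus $B=[a,\one]$ in $P$. The relation $a\le'\zero$ gives a crossing edge $\zero\lessdot v$ with $a\le v$, so $a=v$. The statement about $A$ is dual.
\end{proof}

\begin{example}\label{ex:hoch}
The Hochschild lattice of size three \cite{Com} is the componentwise order on $A\sqcup B$, where
\[
A=\{000,020,100,110,111,120,121\},\qquad B=\{002,022,102,112,122\}.
\]
It is congruence uniform, and its Hasse diagram is $3$-regular. Here $B$ is the set of elements above the atom $002$, and $\partial A=\{000,020,100,111,121\}$. In the flip, both $122$ and $120$ are minimal upper bounds of $022$ and $102$, so the flip is not a lattice. Note that $\partial A$ does not contain $020\vee100=120$.
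\end{example}

\subsection{Exchange labelings}

A \emph{polygon} in a lattice is an interval whose Hasse diagram is a cycle. Its two maximal chains are its \emph{sides}. It has two \emph{bottom} edges and two \emph{top} edges, and any other edge is \emph{inner}. We read labels along a chain from bottom to top.

Let $V$ be a real vector space of dimension $n$ with a skew-symmetric bilinear form $\omega$.

\begin{definition}\label{def:dihedral}
A polygon with edges labeled by vectors of $V$ is \emph{dihedral} if there are linearly independent $\beta,\gamma\in V$ and an integer $m\ge2$ with $\omega(\beta,\gamma)=2\cos(\pi/m)$, such that one side (the \emph{short} side) reads $\gamma,\beta$ and the other (the \emph{long} side) reads $\beta_1,\dots,\beta_m$, where
\begin{equation}\label{eq:rec}
\beta_0=-\gamma,\qquad\beta_1=\beta,\qquad\beta_{k+1}=\omega(\beta,\gamma)\,\beta_k-\beta_{k-1}.
\end{equation}
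\end{definition}

Solving the recurrence gives
\[
\beta_k=\frac{\sin(k\pi/m)\,\beta+\sin((k-1)\pi/m)\,\gamma}{\sin(\pi/m)}.
\]
So $\beta_1,\dots,\beta_m$ are the positive roots of a dihedral root system in angular order, with $\beta_m=\gamma$ and $\beta_{m+1}=-\beta$. We will use the following consequences.
\begin{enumerate}
\item[(P1)] Each top edge has the same label as the bottom edge on the other side. Each inner label is a combination of $\beta$ and $\gamma$ with both coefficients at least $1$. The labels on a side are distinct.
\item[(P2)] If $\delta,\delta'$ are consecutive labels on a side, then $\omega(\delta,\delta')$ is $2\cos(\pi/m)$ on the long side and $-2\cos(\pi/m)$ on the short side.
\item[(P3)] The unordered pair of bottom labels determines the words read along the two sides.
\end{enumerate}

\begin{definition}\label{def:exchange}
An \emph{exchange labeling} of a finite lattice $L$ is a labeling of its edges by vectors of $V$ such that
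\begin{enumerate}
\item[(E1)] for each $x\in L$, the labels of the edges at $x$ are distinct and form a basis of $V$, and
\item[(E2)] any two edges with a common endpoint lie in a dihedral polygon.
\end{enumerate}
A lattice with such a labeling is an \emph{exchange lattice} of rank $n$.
\end{definition}

By (E1), at most two edges at any element have labels in a given plane. Hence the polygon in (E2) is unique: it is a connected component of the graph of edges with labels in that plane. Two edges $x\lessdot y$ and $x\lessdot y'$ determine the polygon $[x,y\vee y']$, so every polygon of $L$ is dihedral. The dual of $L$, with the same labels and the form $-\omega$, is also an exchange lattice.

\subsection{Chains and faces}

Let $L$ be an exchange lattice. If a saturated chain contains a side of a polygon, replacing that side by the other one is a \emph{polygon move}. The next lemma is standard.

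\begin{lemma}\label{lem:moves}
Any two maximal chains of an interval $[x,y]$ are connected by polygon moves within $[x,y]$.
\end{lemma}
\begin{proof}
We induct on the size of the interval. Let the chains begin with $x\lessdot x_1$ and $x\lessdot x_2$. If $x_1=x_2$, apply induction to $[x_1,y]$. Otherwise, extend both sides of $[x,x_1\vee x_2]$ to $y$ along a common saturated chain. The two extensions differ by one move. By induction in $[x_1,y]$ and $[x_2,y]$, they are connected to the given chains.
\end{proof}

The \emph{label of an atom} $a$ is the label of $\zero\lessdot a$, and similarly for coatoms. Let $K$ be the simplicial cone spanned by the labels of the atoms.

\begin{lemma}\label{lem:positive}
Every label lies in $K$. If $E$ is the span of some of the atom labels, then an inner label of a polygon lies in $E$ only if both bottom labels do. In particular, an atom label is never an inner label.
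\end{lemma}
\begin{proof}
Consider an edge $u\lessdot v$ with $u\neq\zero$, and choose $x\lessdot u$. The polygon containing $x\lessdot u\lessdot v$ has its bottom strictly below $u$. By (P1), the label of $u\lessdot v$ is a nonnegative combination of the bottom labels of this polygon. The first claim follows by induction on $u$. The others follow from (P1), since $E\cap K$ is a face of $K$.
\end{proof}

\begin{lemma}\label{lem:face}
Let $x_1,\dots,x_k$ be distinct upper covers of $x$, and let $E$ be the span of the labels of the edges $x\lessdot x_i$. Some interval $[x,t]$, with its inherited labels, is an exchange lattice over $E$ with atoms $x_1,\dots,x_k$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the connected component of $x$ in the graph of edges with labels in $E$. The polygons containing an edge of $\Gamma$ match the other edges at one of its ends with the other edges at its other end. This matching preserves the property of having a label in $E$. Hence $\Gamma$ is $k$-regular. Also, any polygon containing two adjacent edges of $\Gamma$ lies in $\Gamma$.

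In particular, two upward edges of $\Gamma$ from the same vertex extend to upward paths in $\Gamma$ with a common end. By downward induction, all maximal upward paths in $\Gamma$ from a given vertex have the same end. The same holds for downward paths. Let $t$ be the end of the maximal upward paths from $x$. All $k$ edges of $\Gamma$ at $x$ point up, so the maximal downward paths from $t$ end at $x$.

Polygon moves preserve the span of the labels along a chain. So by Lemma~\ref{lem:moves}, every edge of $[x,t]$ is in $\Gamma$. Conversely, let $z\in[x,t]$. An upward edge of $\Gamma$ at $z$ lies on an upward path in $\Gamma$ from $x$, so its upper end is at most $t$. Dually, a downward edge of $\Gamma$ at $z$ stays above $x$. Thus $\Gamma$ is the Hasse diagram of $[x,t]$, and (E1) and (E2) hold there.
\end{proof}

\section{Exchange labelings of Cambrian lattices}\label{sec:cambrian}

This section shows that Cambrian lattices are exchange lattices. Let $W$ be a finite Coxeter group, acting in its geometric representation $V$ with simple roots $\alpha_s$. Let $c$ be a Coxeter element, with a fixed reduced word. Define a skew-symmetric form by
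\[
\omega_c(\alpha_r,\alpha_t)=2\cos\bigl(\pi/m(r,t)\bigr)\qquad\text{if $r$ precedes $t$ in $c$,}
\]
where $m(r,t)$ is the order of $rt$. Let $s$ be the first letter of $c$, and let $W_{\langle s\rangle}$ be the parabolic subgroup generated by the other simple reflections. Checking on simple roots gives
\begin{equation}\label{eq:omega}
\omega_c(s\beta,s\gamma)=\omega_{scs}(\beta,\gamma)\quad\text{and}\quad s\delta=\delta+\omega_c(\alpha_s,\delta)\,\alpha_s
\end{equation}
for all $\beta,\gamma\in V$ and all roots $\delta$ of $W_{\langle s\rangle}$. Moreover, $\omega_c(\alpha_s,\delta)\ge0$ when $\delta$ is positive.

The lattice $\Camb(W,c)$ is the weak order restricted to the $c$-sortable elements \cite{R07}. Each $c$-sortable element $v$ has an associated basis $C_c(v)$ of $V$, consisting of roots. We need three facts, each known for all finite Coxeter groups.

\begin{enumerate}
\item[(C1)] If $v\not\ge s$, then $v$ is $c$-sortable exactly when it is an $sc$-sortable element of $W_{\langle s\rangle}$, and then $C_c(v)=C_{sc}(v)\cup\{\alpha_s\}$. If $v\ge s$, then $v$ is $c$-sortable exactly when $sv$ is $scs$-sortable, and then $C_c(v)=sC_{scs}(sv)$. See \cite[Sections~2 and~5]{RS11}.

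\item[(C2)] The cones $\Cone(v)=\{f\in V^*: f(\beta)\ge0\text{ for all }\beta\in C_c(v)\}$ are the maximal cones of a complete simplicial fan, and $\Cone(v)$ is a union of Coxeter chambers indexed by elements $w\ge v$. We have $v\lessdot v'$ exactly when $\Cone(v)$ and $\Cone(v')$ share a facet whose normal in $C_c(v)$ is a positive root. The maximal cones containing a given cone form an interval of $\Camb(W,c)$. See \cite[Theorem~6.3]{RS11} and \cite[Theorem~1.1]{R05}.

\item[(C3)] Suppose that $-\alpha_s\in C_c(v')$, and let $v$ be the largest element of $W_{\langle s\rangle}$ below $v'$. Then $v$ is $sc$-sortable, and $C_c(v')$ consists of $-\alpha_s$, the negative roots in $C_{sc}(v)$, and the images under $s$ of the positive roots in $C_{sc}(v)$. See \cite[Propositions~5.2 and~5.4]{RS11}.
\end{enumerate}

Label each edge $v\lessdot v'$ by the positive root in (C2). In crystallographic type, the next lemma is the transition condition for the Cambrian framework of Reading and Speyer \cite{RS16}. We include the argument to show that it needs no integrality.

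\begin{lemma}\label{lem:transition}
If $v\lessdot v'$ has label $\beta$, then
\[
C_c(v')=\{-\beta\}\cup\{\gamma+[\omega_c(\beta,\gamma)]_+\beta:\gamma\in C_c(v)\setminus\{\beta\}\}.
\]
\end{lemma}
\begin{proof}
We induct on the rank of $W$ and then on the length of $v$, for all $c$ at once. By (C1) and (C2), the root $\alpha_s$ is nonnegative on $\Cone(w)$ for sortable $w\not\ge s$, and nonpositive on $\Cone(w)$ for sortable $w\ge s$.

(Case 1: $v\ge s$) Then $\beta\neq\alpha_s$, so $s\beta$ is positive. Thus $sv\lessdot sv'$ is an edge of $\Camb(W,scs)$ with label $s\beta$. Apply induction and \eqref{eq:omega}.

(Case 2: $v'\not\ge s$) Then $v\lessdot v'$ is an edge of $\Camb(W_{\langle s\rangle},sc)$ with label $\beta$. Induction handles every $\gamma\ne\alpha_s$. The root $\alpha_s$ lies in both bases, which agrees with the formula because $\omega_c(\beta,\alpha_s)\le0$.

(Case 3: $v\not\ge s$ and $v'\ge s$) The two cones lie on opposite sides of $\alpha_s^\perp$, so $\beta=\alpha_s$ and $-\alpha_s\in C_c(v')$. The largest element of $W_{\langle s\rangle}$ below $v'$ is $c$-sortable, is at least $v$, and is less than $v'$. So it equals $v$. The formula now follows from (C3) and \eqref{eq:omega}.
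\end{proof}

\begin{proposition}\label{prop:camb}
With this labeling and the form $\omega_c$, the lattice $\Camb(W,c)$ is an exchange lattice.
\end{proposition}
\begin{proof}
The labels at $v$ are the elements of $C_c(v)$ up to sign, so (E1) holds. Two edges at $v$ determine a cone $F$ of codimension two. By (C2), the maximal cones containing $F$ form a polygon, whose labels lie in the plane $F^\perp$. Name its bottom labels $\beta,\gamma$ so that $b=\omega_c(\beta,\gamma)\ge0$. We use Lemma~\ref{lem:transition} to follow the two basis vectors in $F^\perp$ up each side.

Along the side starting with $\gamma$, they are $\{\beta,\gamma\}$, then $\{\beta,-\gamma\}$, then $\{-\beta,-\gamma\}$. Both are now negative, so we have reached the top, and this side reads $\gamma,\beta$.

Let the other side read $\beta_1,\dots,\beta_m$, and put $\beta_0=-\gamma$. At the lower end of its $k$th edge the two vectors are $\beta_k$ and $-\beta_{k-1}$. Inductively $\omega_c(\beta_k,-\beta_{k-1})=b$, so the labels satisfy \eqref{eq:rec}. The two labels at the top are $\beta$ and $\gamma$, so $\beta_m=\gamma$.

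It remains to show that $b=2\cos(\pi/m)$. If $b\ge2$, the coefficient of $\beta$ in $\beta_k$ increases with $k$, contradicting $\beta_m=\gamma$. So $b=2\cos\vartheta$ with $0<\vartheta\le\pi/2$. That coefficient is then $\sin(k\vartheta)/\sin\vartheta$, and hence $m\vartheta$ is a multiple of $\pi$. Choose a linear functional $f$ that is positive on the positive roots. By \eqref{eq:rec}, we have $f(\beta_k)=R\sin(k\vartheta+\psi)$ for some $R>0$ and some $\psi$. These values are positive for $1\le k\le m$, and consecutive angles differ by at most $\pi/2$. Therefore $(m-1)\vartheta<\pi$, which forces $m\vartheta=\pi$.
\end{proof}

\section{The wall of an atom}\label{sec:wall}

Throughout this section, $L$ is an exchange lattice and $a$ is an atom with label $\alpha$. We first show that the edges labeled $\alpha$ cut $L$ into two intervals. We then rule out the obstruction seen in Example~\ref{ex:hoch}.

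\begin{lemma}\label{lem:wall}
There is a unique coatom $a^*$ with label $\alpha$, and $L$ is the disjoint union of $A=[\zero,a^*]$ and $B=[a,\one]$. The crossing edges are exactly the edges labeled $\alpha$. Each crossing edge $u\lessdot v$ satisfies $v=u\vee a$ and $u=v\wedge a^*$.
\end{lemma}
\begin{proof}
Let $u\lessdot v$ have label $\alpha$. We show that $v=u\vee a$ by induction on $u$. This is clear if $u=\zero$. Otherwise choose $x\lessdot u$, and consider the polygon containing $x\lessdot u\lessdot v$. The edge $u\lessdot v$ is not a bottom edge, and by Lemma~\ref{lem:positive} it is not inner. So it is a top edge. The bottom edge $z\lessdot z'$ on the other side has label $\alpha$, and $z<u$. By induction, $v=u\vee z'=u\vee z\vee a=u\vee a$.

In the same way, if $v\ne\one$, then $u\lessdot v$ is a bottom edge of some polygon. The top edge $y\lessdot y'$ on the other side has label $\alpha$ and satisfies $y'>v$ and $y\wedge v=u$. Repeating this step leads to a coatom $a^*$ with label $\alpha$, which is unique by (E1). Downward induction gives $u=y\wedge v=y'\wedge a^*\wedge v=v\wedge a^*$. In particular $a\wedge a^*=\zero$, so $A$ and $B$ are disjoint, and every edge labeled $\alpha$ goes from $A$ to $B$.

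A maximal chain of $L$ through $a$ therefore has exactly one edge labeled $\alpha$. Polygon moves preserve the number of such edges, so every maximal chain has exactly one. The elements of the chain up to this edge lie in $A$, and the remaining elements lie in $B$. Every element and every edge lies on a maximal chain, so the lemma follows.
\end{proof}

Applying the lemma to all $n$ atoms shows that the coatoms have the same labels as the atoms. The next lemma is a version of it for two atoms.

\begin{lemma}\label{lem:plane}
Let $a'\ne a$ be an atom with label $\alpha'$, and let $E$ be the span of $\alpha$ and $\alpha'$. Along any maximal chain of $L$, the subword of labels lying in $E$ is the word of a side of $[\zero,a\vee a']$. In particular, no label in $E$ occurs twice on a maximal chain.
\end{lemma}
\begin{proof}
Put $t=a\vee a'$. We claim that every edge $u\lessdot v$ with label in $E$ satisfies $v\le u\vee t$, and we induct on $u$. If $u=\zero$, then $v$ is $a$ or $a'$. Otherwise $u\lessdot v$ lies in a polygon with bottom $z<u$. If it is a top edge, then the bottom edge $z\lessdot z'$ on the other side has the same label, and $v=u\vee z'\le u\vee t$. If it is inner, then both bottom labels lie in $E$ by Lemma~\ref{lem:positive}, so the whole polygon lies below $z\vee t$. This proves the claim. It follows that no edge of $[t,\one]$ has its label in $E$, so the lemma holds for the maximal chains through $t$.

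By Lemma~\ref{lem:moves}, it now suffices to show that the conclusion is preserved by a move across a polygon $R$. If at most one bottom label of $R$ lies in $E$, then no inner label does, and the subword is unchanged.

Suppose that both bottom labels of $R$ lie in $E$. Then the side being replaced is a consecutive part of the subword, and we show that it is the entire subword. This is clear if the subword has length two. Otherwise the subword is the long side of $[\zero,t]$, of some length $m\ge3$, and $\omega$ takes the value $2\cos(\pi/m)>0$ on its consecutive letters. By (P2), the side of $R$ is then a long side of the same length $m$, so it is again the entire subword. Its first and last letters are the bottom labels of $R$, so these are $\alpha$ and $\alpha'$. By (P3), the move replaces the subword with the word of the other side of $[\zero,t]$.
\end{proof}

For an atom $a'\ne a$, let $p(a')$ be the element covered by $a\vee a'$ on the side of $[\zero,a\vee a']$ that contains $a'$. The edge $p(a')\lessdot a\vee a'$ has label $\alpha$, so $p(a')\in\partial A$.

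\begin{lemma}\label{lem:top}
The join of the elements $p(a')$, over all atoms $a'\ne a$, is $a^*$.
\end{lemma}
\begin{proof}
The join is at most $a^*$. Suppose that it is at most some $\ell\lessdot a^*$. Let $R$ be the polygon containing $\ell\lessdot a^*\lessdot\one$. Its top labels are coatom labels, so they are $\alpha$ and the label $\alpha'$ of some atom $a'\ne a$. By (P1) and (P3), the polygons $R$ and $[\zero,a\vee a']$ carry the same two words.

Let $\nu$ be the second-to-last letter of the word that ends in $\alpha$. In $R$, it labels $\ell\lessdot a^*$. In $[\zero,a\vee a']$, it labels the edge whose upper end is $p(a')$. Since $p(a')\le\ell$, these are two different edges of one maximal chain of $L$. As $\nu$ lies in the span of $\alpha$ and $\alpha'$, this contradicts Lemma~\ref{lem:plane}.
\end{proof}

\begin{proposition}\label{prop:closed}
The set $\partial A$ is closed under joins in $L$, and $\partial B$ is closed under meets.
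\end{proposition}
\begin{proof}
By duality it is enough to treat $\partial A$. We prove by downward induction on $u\in\partial A$ that $w_1\vee w_2\in\partial A$ for all $w_1,w_2\in\partial A$ with $w_1,w_2\ge u$. The case $u=\zero$ is the proposition.

We may assume that $w_1,w_2>u$. Let $u\lessdot v$ be the crossing edge at $u$, and choose covers $u\lessdot u_i\le w_i$ for $i=1,2$. Since $u_i\in A$, we have $u_i\ne v$. Let $p_i$ be the element covered by $u_i\vee v$ on the side of $[u,u_i\vee v]$ that contains $u_i$. The edge $p_i\lessdot u_i\vee v$ has label $\alpha$, so $p_i\in\partial A$. By Lemma~\ref{lem:wall},
\[
u<p_i=(u_i\vee a)\wedge a^*\le(w_i\vee a)\wedge a^*=w_i.
\]
If $u_1=u_2$, then $p_1=p_2$, and we apply the induction hypothesis at $p_1$.

Otherwise, Lemma~\ref{lem:face} gives an exchange lattice $[u,t]$ of rank three with atoms $v,u_1,u_2$. Apply Lemma~\ref{lem:top} to this lattice and its atom $v$. It shows that $q=p_1\vee p_2$ is the lower end of an edge labeled $\alpha$, so $q\in\partial A$. The induction hypothesis at $p_1$ gives $w_1\vee q\in\partial A$. The hypothesis at $p_2$ then gives $w_1\vee q\vee w_2\in\partial A$. This element is $w_1\vee w_2$, because $q\le w_1\vee w_2$.
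\end{proof}

\section{Mutability}\label{sec:lattice}

Keep the notation of Section~\ref{sec:wall}, and let $L'$ be the flip of $L=A\sqcup B$. We show first that $L'$ is a lattice, and then that it has an exchange labeling.

The sets $B$ and $A$ are the fibers of an order-preserving map from $L'$ to a two-element chain. We compute joins by lifting elements to least upper bounds in a higher fiber. This technique is used for maximal tubings of the cycle graph in \cite[Section~7]{ABH}.

\begin{proposition}\label{prop:lattice}
The poset $L'$ is a lattice with least element $a$.
\end{proposition}
\begin{proof}
The set $\partial B$ contains $\one$ and is closed under meets. So each $y\in B$ has a least upper bound $\bar y$ in $\partial B$. Let $\varphi(y)=\bar y\wedge a^*$ be the lower end of the crossing edge at $\bar y$. The map $\varphi\colon B\to\partial A$ preserves order. If $u\lessdot v$ is a crossing edge with $y\le v$, then $\bar y\le v$, and so $\varphi(y)\le u$. Hence
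\begin{equation}\label{eq:lift}
y\le'x\quad\Longleftrightarrow\quad\varphi(y)\le x\qquad(y\in B,\ x\in A).
\end{equation}
Since $\varphi(a)=\zero$, the element $a$ is least in $L'$. It remains to show that joins exist. Below, $\vee$ denotes the join of $L$.

Two elements of $A$ have the same join in $L'$ as in $L$. By \eqref{eq:lift}, the join in $L'$ of $y\in B$ and $x\in A$ is $\varphi(y)\vee x$.

Finally, let $y_1,y_2\in B$. By Proposition~\ref{prop:closed}, the element $u=\varphi(y_1)\vee\varphi(y_2)$ lies in $\partial A$. Its crossing edge ends at $u\vee a=\bar y_1\vee\bar y_2\ge y_1\vee y_2$, so $y_1\vee y_2\le'u$. By \eqref{eq:lift}, every $x\in A$ with $y_1,y_2\le'x$ satisfies $u\le x$. Thus $y_1\vee y_2$ is below all common upper bounds in $A$, as well as all those in $B$, and it is the join in $L'$.
\end{proof}

Define $T\colon V\to V$ by $T\delta=\delta+\omega(\alpha,\delta)\alpha$. This map is invertible, fixes $\alpha$ and preserves $\omega$. We label $L'$ as follows:
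\begin{itemize}
\item an edge inside $B$ keeps its label;
\item a reversed crossing edge gets the label $-\alpha$;
\item an edge inside $A$ with label $\delta$ gets the label $T\delta$.
\end{itemize}
This is the rule by which $c$-vectors change when the initial seed of a cluster algebra is mutated \cite{NZ}, written without coordinates.

\begin{proposition}\label{prop:relabel}
With these labels and the form $\omega$, the lattice $L'$ is an exchange lattice.
\end{proposition}
\begin{proof}
Up to sign, the labels at an element of $B$ are unchanged, and those at an element of $A$ are transformed by $T$. So (E1) holds. For (E2), it suffices to show that each polygon $R$ of $L$ is a dihedral polygon of $L'$. This is clear if $R$ lies in $A$ or in $B$, since these are intervals of $L'$ with unchanged order.

Otherwise $R$ contains a crossing edge, so $\alpha$ is one of its bottom labels. Its crossing edges are a bottom edge $u\lessdot v$ and the top edge $u'\lessdot v'$ on the other side. Thus $R$ is the union of the chains $[u,u']\subseteq A$ and $[v,v']\subseteq B$. By \eqref{eq:lift}, an element $y\in B$ satisfies $y\le'u'$ exactly when $y\le v'$, and an element $x\in A$ satisfies $v\le'x$ exactly when $u\le x$. So $R$ is the interval from $v$ to $u'$ in $L'$, and it is a polygon there. To check its labels, take $\beta,\gamma,m$ as in Definition~\ref{def:dihedral}, and put $b=\omega(\beta,\gamma)$.

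(Case 1: $\alpha=\beta$) In $L'$ the sides read
\[
-\alpha,\ T\gamma\qquad\text{and}\qquad\beta_2,\dots,\beta_m,-\alpha.
\]
We have $T\gamma=\gamma+b\beta=\beta_2$ and $-\alpha=\beta_{m+1}$. Put $\beta'=\beta_2$ and $\gamma'=-\beta_1$. Then $\omega(\beta',\gamma')=b$, and the recurrence \eqref{eq:rec} for $\beta',\gamma'$ gives $\beta'_k=\beta_{k+1}$. So the polygon is dihedral.

(Case 2: $\alpha=\gamma$) In $L'$ the sides read
\[
\beta,\ -\alpha\qquad\text{and}\qquad-\alpha,T\beta_1,\dots,T\beta_{m-1}.
\]
Put $\beta'=-\alpha$ and $\gamma'=\beta$. Then $\omega(\beta',\gamma')=b$. The recurrence gives $\beta'_1=-\alpha=T\beta_0$ and $\beta'_2=\beta-b\alpha=T\beta_1$. By linearity, $\beta'_k=T\beta_{k-1}$ for all $k\ge1$. So the polygon is dihedral in this case too.
\end{proof}

\begin{theorem}\label{thm:mutable}
Every exchange lattice is mutable, and its mutations are exchange lattices. In particular, the Cambrian lattices of all finite Coxeter groups are mutable, and every Ordovician lattice is an exchange lattice.
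\end{theorem}
\begin{proof}
By Lemma~\ref{lem:wall} and Proposition~\ref{prop:lattice}, an exchange lattice has a mutation at each atom $a$. Every coatom has the form $a^*$, so the lattice is locally mutable. By Lemma~\ref{lem:atom} it has no other mutations, and by Proposition~\ref{prop:relabel} each mutation is an exchange lattice. Induction on the number of mutations proves the first statement. The second follows from Proposition~\ref{prop:camb}.
\end{proof}

Let $a_1,\dots,a_n$ be the atoms of an exchange lattice $L$, with labels $\alpha_1,\dots,\alpha_n$. The matrix $M(L)$ of the introduction has entries $b_{ij}=\omega(\alpha_i,\alpha_j)$. We number the atoms of $\mu_{a_k}L$ as follows. The $k$th is the old least element. For $j\ne k$, the $j$th is the upper cover of $a_k$ in the polygon $[\zero,a_k\vee a_j]$.

\begin{corollary}\label{cor:matrix}
The entries of $M(\mu_{a_k}L)$ are given by the mutation rule of \cite{FZ}:
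\[
b'_{ij}=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\ b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}&\text{otherwise.}\end{cases}
\]
\end{corollary}
\begin{proof}
The $k$th new atom has label $\alpha'_k=-\alpha_k$. For $j\ne k$, the label $\alpha'_j$ is the second letter on the side of $[\zero,a_k\vee a_j]$ that starts with $\alpha_k$. By Definition~\ref{def:dihedral}, it equals $\alpha_j+[b_{kj}]_+\alpha_k$. Now expand $b'_{ij}=\omega(\alpha'_i,\alpha'_j)$.
\end{proof}

\section{Semidistributivity and Congruence Uniformity}\label{sec:CU}

A lattice is \emph{meet-semidistributive} if $y\wedge z=y\wedge z'$ implies $y\wedge(z\vee z')=y\wedge z$. It is \emph{semidistributive} if it and its dual are both meet-semidistributive. A finite lattice is \emph{congruence uniform} if it can be built from a one-element lattice by doubling intervals, and \emph{congruence normal} if it can be built by doubling convex sets.

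We use two known criteria. Day \cite{Day} showed that a finite lattice is congruence uniform if and only if it is semidistributive and congruence normal. Reading \cite[Theorem~4]{R03} characterized congruence normality by edge labelings. For a lattice in which any two upper covers, and any two lower covers, of an element span a polygon, his criterion asks for labels in a poset such that in every polygon
\begin{enumerate}
\item each top edge has the label of the bottom edge on the other side,
\item each inner label is strictly greater than both bottom labels, and
\item the labels on each side are distinct.
\end{enumerate}

\begin{theorem}\label{thm:CU}
Every exchange lattice, and hence every Ordovician lattice, is semidistributive and congruence uniform.
\end{theorem}
\begin{proof}
Nagano \cite{Nag} proved that all mutable lattices are semidistributive. In our setting there is a short argument. Let $x\ne\zero$, and mutate at an atom $a\le x$. The interval $[a,\one]$ keeps its order and becomes a lower interval, and fewer elements now lie below $x$. Repeating this, we see that for every $x$ the interval $[x,\one]$ is a lower interval of an exchange lattice.

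Suppose that $y\wedge z=y\wedge z'=x$ but $y\wedge(z\vee z')>x$. All these elements lie in $[x,\one]$, so we may assume that $x=\zero$. Choose an atom $a\le y\wedge(z\vee z')$. Neither $z$ nor $z'$ is above $a$, so $z\vee z'\le a^*$ by Lemma~\ref{lem:wall}. This contradicts $a\le z\vee z'$. Hence exchange lattices are meet-semidistributive, and by duality they are semidistributive.

Order $V$ by declaring $\delta\le\delta'$ when $\delta'-\delta\in K$. By Lemma~\ref{lem:positive} and (P1), the exchange labeling satisfies Reading's three conditions. So the lattice is congruence normal, and Day's criterion applies.
\end{proof}

\section{Torsion Classes}\label{sec:tors}

This section proves Theorem D. We realize both lattices of torsion classes as intervals of $t$-structures in one category. The two intervals share one half, and a spherical twist identifies their other halves.

Let $(Q,\mathsf W)$, $i$, $\Lambda$ and $\Lambda'$ be as in Theorem D, over a field $\Bbbk$. The algebra $\Lambda'$ is also finite-dimensional \cite[Corollary~6.6]{DWZ}. We use right modules; passing to the opposite quiver gives the statement for left modules.

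Let $\cD$ be the derived category of dg modules with finite-dimensional total cohomology over the complete Ginzburg dg algebra of $(Q,\mathsf W)$. By Keller and Yang \cite{KY}, this category is Hom-finite and $3$-Calabi--Yau, so $\Hom(X,Y)\cong\Hom(Y,X[3])^*$. It has a bounded $t$-structure with heart $\operatorname{mod}\Lambda$. Since there is no loop at $i$, the simple module $S=S_i$ is spherical: $\Hom(S,S[j])$ is $\Bbbk$ for $j=0,3$ and is zero otherwise. The associated twist \cite{ST} is an autoequivalence $\theta$ of $\cD$ with $\theta S\cong S[-2]$. For any shift $\Sigma$ of $S$, it fits into triangles
\begin{equation}\label{eq:twist}
N_X\longrightarrow X\longrightarrow\theta X\longrightarrow N_X[1],\qquad N_X=\bigoplus_j\Hom(\Sigma,X[j])\otimes\Sigma[-j],
\end{equation}
in which the first map is evaluation.

By an \emph{aisle} we mean the subcategory $\cV=\cD^{\le0}$ of a bounded $t$-structure. Then $\cV^\perp=\cD^{\ge1}$, and we write $\cH(\cV)$ for the heart. The map $\cV\mapsto\cV\cap\cH(\cU)$ is an isomorphism from the interval of aisles $[\cU[1],\cU]$ to the poset of torsion classes of $\cH(\cU)$. The corresponding torsion-free class is $\cV^\perp\cap\cH(\cU)$. See \cite{HRS} and \cite[Lemma~1.1.2]{Pol}.

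A heart contains at most one shift of $S$. Suppose that a shift $\Sigma$ is a simple object of $\cH(\cV)$. For $X\in\cH(\cV)$, the evaluation map $\Hom(\Sigma,X)\otimes\Sigma\to X$ is injective. Its cokernel receives no nonzero map from $\Sigma$, because $\Sigma$ has no self-extensions. So the category $\add\Sigma$ of finite direct sums of copies of $\Sigma$ is a torsion class, and dually it is a torsion-free class. Tilting gives two aisles $\cV^-\subset\cV\subset\cV^+$, namely
\[
\cV^-=\{X\in\cV:\Hom(X,\Sigma)=0\},\qquad\cV^+=\langle\cV,\Sigma[-1]\rangle,
\]
where brackets denote extension closure. Their orthogonals are
\[
(\cV^-)^\perp=\langle\Sigma,\cV^\perp\rangle,\qquad(\cV^+)^\perp=\{Y\in\cV^\perp:\Hom(\Sigma[-1],Y)=0\}.
\]
When $\cH(\cV)=\operatorname{mod}\Lambda$, the hearts of $\cV^-$ and $\cV^+$ are equivalent to $\operatorname{mod}\Lambda'$ \cite[Theorem~3.2 and Section~5]{KY}.

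The next lemma is known for hearts of finite length \cite{KY,KQ}. We need it for arbitrary hearts.

\begin{lemma}\label{lem:twist}
If a shift $\Sigma$ of $S$ is simple in $\cH(\cV)$, then $\theta(\cV^-)=\cV^+$.
\end{lemma}
\begin{proof}
Let $X\in\cV^-$. Then $\Hom(X,\Sigma[j])=0$ for $j\le0$, so $\Hom(\Sigma,X[j])=0$ for $j\ge3$. Hence $N_X[1]\in\cV^+$, and \eqref{eq:twist} gives $\theta X\in\cV^+$.

For the reverse inclusion, it suffices to show that $\theta$ maps $(\cV^-)^\perp$ into $(\cV^+)^\perp$. Certainly $\theta\Sigma=\Sigma[-2]$ lies in $(\cV^+)^\perp$. Let $Y\in\cV^\perp$, and take cohomology with respect to $\cV$. We have $N_Y\in\cV^\perp$. So $H^j(\theta Y)=0$ for $j<0$, and $H^0(\theta Y)$ is the kernel of
\[
H^1(N_Y)=\Hom(\Sigma,H^1Y)\otimes\Sigma\longrightarrow H^1Y.
\]
This evaluation map is injective, so $\theta Y\in\cV^\perp$. Finally, $\Hom(\Sigma[-1],\theta Y)\cong\Hom(\Sigma[1],Y)=0$. Thus $\theta Y\in(\cV^+)^\perp$.
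\end{proof}

Now suppose that $\cH(\cU)$ is equivalent to the module category of a finite-dimensional algebra, and that a shift $\Sigma$ of $S$ is simple in it. A torsion class either contains $\Sigma$ or has no nonzero map to $\Sigma$. Therefore
\begin{equation}\label{eq:split}
\bigl[\cU[1],\,\cU\bigr]=\bigl[\cU[1],\,\cU^-\bigr]\sqcup\bigl[\cU[1]^+,\,\cU\bigr].
\end{equation}

\begin{lemma}\label{lem:crossing}
For aisles $\cV\subseteq\cV'$ in $[\cU[1],\cU]$, the following are equivalent.
\begin{enumerate}
\item $\cV\lessdot\cV'$ is a crossing edge of \eqref{eq:split}.
\item $\Sigma[1]$ is simple in $\cH(\cV)$, and $\cV'=\cV^+$.
\item $\Sigma$ is simple in $\cH(\cV')$, and $\cV=(\cV')^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mathcal C=\cV'\cap\cV^\perp$. We show that each condition is equivalent to $\mathcal C=\add\Sigma$.

Since $\cV\subseteq\cV'\subseteq\cV[-1]$, the category $\mathcal C$ is the torsion class of $\cH(\cV)[-1]$ that corresponds to $\cV'$. It is also the torsion-free class of $\cH(\cV')$ that corresponds to $\cV$. If $\add\Sigma$ is closed under quotients or under subobjects in a heart, then $\Sigma$ is simple there, because $\operatorname{End}\Sigma=\Bbbk$. This handles (2) and (3).

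Let $\cT\subseteq\cT'$ be the torsion classes of $\cH(\cU)$ given by $\cV$ and $\cV'$. Then $\mathcal C=\cT'\cap\cT^\perp$ inside $\cH(\cU)$. By \cite[Theorem~3.3]{DIRRT}, we have $\cT\lessdot\cT'$ if and only if $\mathcal C$ contains exactly one brick up to isomorphism, and then $\mathcal C$ consists of the modules filtered by that brick. The two aisles lie in different parts of \eqref{eq:split} exactly when $\Sigma\in\mathcal C$. As $\Sigma$ is a brick without self-extensions, this handles (1).
\end{proof}

\begin{theorem}\label{thm:tors}
Let $B$ be the set of torsion classes of $\Lambda$ that contain $S_i$, and let $A$ be its complement in $\tors\Lambda$. The flip of $\tors\Lambda=A\sqcup B$ is isomorphic to $\tors\Lambda'$. In particular, this flip is a mutation.
\end{theorem}
\begin{proof}
Let $\cU$ be the aisle with heart $\operatorname{mod}\Lambda$, and put $\cU'=\cU^-$. We identify $\tors\Lambda$ with $L=[\cU[1],\cU]$ and $\tors\Lambda'$ with $L'=[\cU'[1],\cU']$. By Lemma~\ref{lem:crossing}, the object $S[1]$ is simple in $\cH(\cU')$, and $(\cU')^+=\cU$. So \eqref{eq:split} gives $L=A\sqcup B$ and $L'=A'\sqcup A$, where
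\[
A'=\bigl[\cU'[1],\,(\cU')^-\bigr],\qquad A=\bigl[\cU[1],\,\cU'\bigr],\qquad B=\bigl[\cU[1]^+,\,\cU\bigr].
\]
Note that $A$ is the lower part of $L$ and the upper part of $L'$.

By Lemma~\ref{lem:twist}, the twist $\theta$ sends $\cU'[1]=\cU[1]^-$ to $\cU[1]^+$, and it sends $(\cU')^-$ to $(\cU')^+=\cU$. It therefore induces an isomorphism $A'\to B$. Define a bijection $\Phi\colon L'\to L$ to be $\theta$ on $A'$ and the identity on $A$.

Let $Z$ be the set of $\cV\in A$ such that $S[1]$ is simple in $\cH(\cV)$. For $\cV\in Z$ we have $\cV^+=\langle\cV,S\rangle\in B$, and hence $\cV^-=\theta^{-1}(\cV^+)\in A'$. By Lemma~\ref{lem:crossing}, the crossing edges of $L$ are the edges $\cV\lessdot\cV^+$ with $\cV\in Z$, and those of $L'$ are the edges $\cV^-\lessdot\cV$ with $\cV\in Z$.

Suppose that $x\in A'$ and $y\in A$ satisfy $x\le y$ in $L'$. Put $u=y\wedge(\cU')^-$ and $v=u\vee\cU[1]$, computed in $L'$. Then $x\le u<v\le y$. An element of $[u,v]$ equals $u$ if it lies in $A'$, and equals $v$ if it lies in $A$. So $u\lessdot v$ is a crossing edge. Consequently, for $x\in A'$ and $y\in A$,
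\begin{align*}
x\le y\text{ in }L'&\iff x\subseteq\cV^-\text{ and }\cV\subseteq y\text{ for some }\cV\in Z\\
&\iff\Phi(x)\subseteq\cV^+\text{ and }\cV\subseteq\Phi(y)\text{ for some }\cV\in Z.
\end{align*}
The last condition says that $\Phi(x)\le'\Phi(y)$ in the flip of $L$. So $\Phi$ is an isomorphism from $L'$ onto that flip.
\end{proof}

\section{Future Work}

Every Ordovician lattice is mutable, and each of its polygons has a side of length two. We do not know whether these two properties characterize Ordovician lattices among finite lattices. If they do, then the classification of finite Coxeter groups can be stated in purely order-theoretic terms.

For infinite Coxeter groups, the sortable elements form a semilattice with no greatest element \cite{RS11}. Our proof of Lemma~\ref{lem:top} compares polygons at the top of a lattice with polygons at the bottom, so it does not apply there. One may ask whether suitable completions of these semilattices can still be mutated indefinitely, as the infinite lattices in Theorem D suggest.

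\end{document}
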